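\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{propA}{Proposition A}
\numberwithin{equation}{section}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Be}{\mathrm B}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Equilibrium problems for Raney densities with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Raney numbers with parameters $(p,r)$ are the moments of a probability density for all $p>1$ and $0<r\le p$. Forrester, Liu and Zinn-Justin gave equilibrium problems for these densities when $r=m+1/q$ with $m$ and $q$ integers. We treat the whole parameter range. For every $(p,r)$ we construct an energy functional, with a single power as potential and a symmetric, homogeneous, repulsive kernel, whose only minimiser is the Raney density. With the potential replaced by a hard wall, the minimiser is the density with binomial moments. We also extend the integral equation of Forrester, Liu and Zinn-Justin to all $(p,r)$, with the inequality off the support and with uniqueness. For $q\ge3$ its kernel is not symmetric, and we show that the Raney density does not minimise the functional proposed there. The obstruction is general: with a potential that is a sum of powers, a symmetric homogeneous kernel can be chosen of the form $-\beta\log|x-y|$ plus a smooth function if and only if $2r$ is an integer.
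\end{abstract}

\maketitle

\section{Introduction}
For real $p>1$ and $r>0$, the Raney numbers are
\begin{equation}\label{raney}
R_{p,r}(n)=\frac{r}{pn+r}\binom{pn+r}{n},\qquad n=0,1,\dots.
\end{equation}
For integer parameters they solve a ballot problem \cite{GKP}. They are the moments of a probability measure $\mu_{p,r}$ exactly when $r\le p$ \cite{Ml,MP}, and we assume this throughout. The case $r=1$ is the Fuss--Catalan law, which for integer $p$ describes the squared singular values of a product of $p-1$ large Gaussian matrices; see \cite{PZ,FL} for this and other occurrences in random matrix theory. We write
\begin{equation}\label{notation}
\theta=p-1,\qquad L=\frac{p^p}{\theta^\theta},\qquad \gamma=\frac r\theta,\qquad \kappa=\Big(\frac p\theta\Big)^{2r-1},
\end{equation}
and abbreviate $\mu_{p,r}$ to $\mu$.

The measure $\mu$ is supported on $[0,L]$, and its density $\rho$ was given in parametric form in \cite[\S2]{FL}. From that work we need the following facts: $\rho$ is continuous and positive on $(0,L)$, it tends to zero at $L$, and it is $O(x^{r/p-1})$ as $x\to0$. The resolvent of $\mu$ is $b^r/z$, where $b$ is the solution of
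\begin{equation}\label{alg}
b^p-zb+z=0
\end{equation}
that tends to $1$ as $z\to\infty$ \cite{MPZ}.

Forrester and Liu \cite{FL} began the search for equilibrium problems that characterise $\mu$. Such a problem consists of a potential $\cV$ and a kernel $K$, and asks for the probability measure $\nu$ minimising
\begin{equation}\label{energy}
\int \cV(x)\,d\nu(x)+\frac12\iint K(x,y)\,d\nu(x)\,d\nu(y).
\end{equation}
For $r=1$, using \cite{CR}, they obtained the potential $x^\gamma/\gamma$ and the kernel
\begin{equation}\label{S1}
-\log|x-y|-\log|x^{1/\theta}-y^{1/\theta}|
\end{equation}
of the Muttalib--Borodin ensemble \cite{Mu,Bo}. For $r=1/2$ they conjectured the potential $x^\gamma/\gamma$ and the kernel
\begin{equation}\label{S2}
-\log|x-y|-\log\frac{|x^{1/(2\theta)}-y^{1/(2\theta)}|}{x^{1/(2\theta)}+y^{1/(2\theta)}}.
\end{equation}
Forrester, Liu and Zinn-Justin \cite{FLZ} solved both Euler--Lagrange equations for all $\theta>0$ by the Wiener--Hopf method. They went on to $r=m+1/q$, with integers $m\ge0$ and $q\ge1$, using a kernel built from $q$-th roots of unity and a potential with $m+1$ terms. The potential theory of \eqref{S1} has since been developed in \cite{BLTW,Bu,Ku}, but we know of no later work that enlarges the set of values of $r$.

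Our main result covers all $(p,r)$. For $z=x>L$, equation \eqref{alg} has two roots in $(1,\infty)$, which we denote by $b_-(x)<p/\theta<b_+(x)$. Define
\begin{equation}\label{h}
h(x)=\frac{b_-(x)^{1-r}}{p-\theta b_-(x)}+\frac{b_+(x)^{1-r}}{\theta b_+(x)-p}\quad(x>L),\qquad h(x)=0\quad(x\le L),
\end{equation}
and, with $\Be$ the beta function,
\begin{gather}
g(u)=\int_L^\infty h(z)\big(h(ze^{|u|})-1\big)\frac{dz}z,\label{g}\\
\cK(x,y)=\kappa\Big(g\big(\log\tfrac xy\big)-\log\max(x,y)\Big),\qquad V(x)=\kappa\,\Be(\gamma,2r)\,x^\gamma.\label{KV}
\end{gather}
The kernel $\cK$ is symmetric and repulsive, and behaves as $-2\log|x-y|$ on the diagonal. It equals \eqref{S1} for $r=1$ and \eqref{S2} for $r=1/2$. In Section \ref{s2} we prove that, for every $p>1$ and $0<r\le p$, the Raney measure is the unique minimiser of \eqref{energy} with $(K,\cV)=(\cK,V)$ among all probability measures on $[0,\infty)$. The proof writes the energy as a constant plus two non-negative terms.

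Section \ref{s3} concerns the integral equation of \cite{FLZ}, whose kernel is elementary. We extend it to all $(p,r)$, prove the inequality off the support, and prove that the solution is unique. Its kernel is symmetric only when $2r\in\mathbb Z$, whereas \eqref{energy} sees only the symmetric part of a kernel. As a result, for $q\ge3$ the integral equation of \cite{FLZ} is correct, but the Raney density does not minimise the functional given there.

One would like an energy for general $r$ whose kernel is as simple as \eqref{S1}. In Section \ref{s41} we show that there is none. A potential that is a sum of powers determines the homogeneous kernel, and this kernel can be a multiple of $\log|x-y|$ plus a smooth function only when $2r\in\mathbb Z$. Section \ref{s42} solves the equilibrium problem for densities with binomial moments, again over the whole range. In the Appendix we deduce that every Raney density is the limiting density of a particle system with pair potential $\cK$.

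The use of Wiener--Hopf factorisation for this problem is due to \cite{FLZ}. For $r=1/q$ the beta function in \eqref{hmellin} below is, up to elementary factors, their $K_+$. What differs here is the choice of the other factor: we pair $K_+$ with its own reflection. Completing a square by means of such a one-sided factor is the classical device of prediction theory \cite{Wi}. The uniqueness argument in Section \ref{s32} is the standard one for non-symmetric variational inequalities \cite{LS}.

\section{The equilibrium problem for general $(p,r)$}\label{s2}
\subsection{Analysis of the algebraic equation}\label{s21}
Equation \eqref{alg} reads $z=\zeta(b)$, where
\begin{equation}\label{zeta}
\zeta(b)=\frac{b^p}{b-1},\qquad \frac{\zeta'(b)}{\zeta(b)}=\frac{\theta b-p}{b(b-1)}.
\end{equation}
Thus $\zeta$ decreases from $\infty$ to $L$ on $(1,p/\theta]$ and increases from $L$ to $\infty$ on $[p/\theta,\infty)$, and $b_\pm$ are its two inverses. Put $\eta(v)=h(Le^v)$, and let $\psi=\Gamma'/\Gamma$.

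\begin{lemma}\label{L1}
For $\Re s>0$,
\begin{equation}\label{hmellin}
\int_0^\infty x^{-s}h(x)\frac{dx}x=\Be(s,\theta s+r)=\frac{\Gamma(s)\Gamma(\theta s+r)}{\Gamma(ps+r)}.
\end{equation}
The function $\eta$ is continuous and strictly decreasing on $(0,\infty)$. With $\delta=\min(1,\gamma)$,
\begin{equation}\label{etaasy}
\eta(v)=\sqrt{2/(\kappa v)}+O(1)\quad(v\to0),\qquad \eta(v)=1+O(e^{-\delta v})\quad(v\to\infty).
\end{equation}
In particular $\eta>1$ on $(0,\infty)$. Moreover
\begin{equation}\label{J}
J:=\int_0^\infty(\eta(v)-1)\,dv=\log L+\psi(1)-\psi(r).
\end{equation}
\end{lemma}

\begin{proof}
Substitute $x=\zeta(b)$ in each of the two terms of \eqref{h}. By \eqref{zeta} the integral in \eqref{hmellin} becomes $\int_1^\infty b^{-ps-r}(b-1)^{s-1}\,db=\Be(s,\theta s+r)$.

Next,
\[
\frac{d}{db}\log\frac{b^{1-r}}{|p-\theta b|}=\frac{(1-r)p+r\theta b}{b(p-\theta b)}.
\]
For $b>1$ the numerator exceeds $p-r\ge0$. So $b^{1-r}/|p-\theta b|$ increases on $(1,p/\theta)$ and decreases on $(p/\theta,\infty)$. Since $b_-$ decreases and $b_+$ increases with $x$, both terms of \eqref{h} decrease.

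The second derivative of $\log\zeta$ at $p/\theta$ is $\theta^3/p$. Hence $b_\pm(Le^v)=p/\theta\pm\sqrt{2pv/\theta^3}+O(v)$, and each term of \eqref{h} is $(2\kappa v)^{-1/2}+O(1)$. As $x\to\infty$ we have $b_-=1+O(1/x)$ and $b_+\sim x^{1/\theta}$, so the two terms are $1+O(1/x)$ and $O(x^{-\gamma})$. This proves \eqref{etaasy}. Finally, \eqref{hmellin} gives $J=\lim_{s\to0}\big(L^s\Be(s,\theta s+r)-1/s\big)$, which is \eqref{J}.
\end{proof}

Since $g(u)=\int_0^\infty\eta(v)(\eta(v+|u|)-1)\,dv$, the lemma shows that $g$ is positive, continuous for $u\ne0$, and strictly decreasing in $|u|$. It also gives
\[
g(u)=-\tfrac2\kappa\log|u|+O(1)\quad(u\to0),\qquad g(u)=O(e^{-\delta|u|})\quad(|u|\to\infty).
\]
Thus $g\in L^1(\mathbb R)$, and $\cK(x,y)$ decreases as $x$ moves away from $y$ in either direction. We extend $\cK$ by continuity, so that $\cK(0,y)=-\kappa\log y$ and $\cK(x,x)=+\infty$ for all $x\ge0$.

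\subsection{Wiener--Hopf method}\label{s22}
The function $\Phi(x,y)=\cK(x,y)+V(x)+V(y)$ is bounded below on $[0,\infty)^2$. So the energy \eqref{energy}, read as
\[
E_{p,r}[\nu]=\frac12\iint\Phi(x,y)\,d\nu(x)\,d\nu(y)\in(-\infty,+\infty],
\]
is defined for every probability measure $\nu$ on $[0,\infty)$. It is infinite if $\nu$ has an atom at $0$. Introduce
\begin{gather*}
H\nu(w)=\int h(x/w)\,d\nu(x),\qquad \phi(w)=(1-w^\gamma)_+,\\
D(x)=\int_1^\infty(w^\gamma-1)h(x/w)\frac{dw}w,\qquad e_0=\frac3{2\gamma}+\psi(1)-\psi(r).
\end{gather*}
Note that $D=0$ on $(0,L]$ and $D>0$ on $(L,\infty)$.

\begin{theorem}\label{T1}
Let $p>1$ and $0<r\le p$. Every probability measure $\nu$ on $(0,\infty)$ satisfies
\begin{equation}\label{sumrule}
E_{p,r}[\nu]=\frac{\kappa e_0}2+\frac\kappa2\int_0^\infty\big(H\nu(w)-\phi(w)\big)^2\frac{dw}w+\kappa\int D\,d\nu.
\end{equation}
The Raney measure $\mu$ is the unique minimiser of $E_{p,r}$ among all probability measures on $[0,\infty)$, and the minimum is $\kappa e_0/2$. For all $x>0$,
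\begin{equation}\label{EL}
\int\cK(x,y)\,d\mu(y)+V(x)=\kappa\Big(e_0-\frac1{2\gamma}\Big)+\kappa D(x).
\end{equation}
\end{theorem}

\begin{proof}
Put $f_x(w)=h(x/w)-\phi(w)$. For $x,y>0$ with $x\ne y$, as $\epsilon\to0$,
\begin{align}
\int_\epsilon^\infty h(x/w)h(y/w)\frac{dw}w&=\log\frac{\min(x,y)}{\epsilon L}+J+g\big(\log\tfrac xy\big)+o(1),\label{Ia}\\
\int_\epsilon^\infty h(x/w)\phi(w)\frac{dw}w&=\log\frac{x}{\epsilon L}+J-\Be(\gamma,2r)x^\gamma+D(x)+o(1),\label{Ib}\\
\int_\epsilon^\infty\phi(w)^2\frac{dw}w&=-\log\epsilon-\frac3{2\gamma}+o(1).\label{Ic}
\end{align}
For \eqref{Ia}, substitute $w=\min(x,y)e^{-v}/L$, put $u=|\log(x/y)|$, and write
\[
\eta(v)\eta(v+u)=1+(\eta(v)-1)+\eta(v)(\eta(v+u)-1).
\]
For \eqref{Ib}, write $\phi(w)=1-w^\gamma+(w^\gamma-1)_+$ and use \eqref{hmellin} with $s=\gamma$. When the product $f_xf_y$ is expanded, the terms in $\log\epsilon$ cancel. Using \eqref{J} we obtain
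\begin{equation}\label{pointwise}
\frac1\kappa\Phi(x,y)=e_0+\int_0^\infty f_x(w)f_y(w)\frac{dw}w+D(x)+D(y).
\end{equation}
For $x=y$ both sides are $+\infty$.

The function $f_x$ is negative only for $x/L\le w<1$, and it is at least $-1$ there. On $(0,1)$ its positive part is at most $(h(x/w)-1)_++w^\gamma$. Therefore the negative part of $f_xf_y$ has integral at most $2(J+1/\gamma)$ against $dw/w$, uniformly in $x$ and $y$. We may thus integrate \eqref{pointwise} against $\nu\otimes\nu$ and exchange the integrals. This gives \eqref{sumrule}.

It remains to find the measures for which the last two terms of \eqref{sumrule} vanish. By \eqref{hmellin} and Tonelli's theorem,
\begin{equation}\label{Hmellin}
\int_0^\infty w^sH\nu(w)\frac{dw}w=\Be(s,\theta s+r)\int x^s\,d\nu(x),\qquad s>0.
\end{equation}
The Raney numbers \eqref{raney} are the values at the non-negative integers of
\[
R(s)=\frac{r\,\Gamma(ps+r)}{\Gamma(s+1)\Gamma(\theta s+r+1)},
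\]
and
\begin{equation}\label{BR}
\Be(s,\theta s+r)R(s)=\frac{\gamma}{s(s+\gamma)}=\int_0^\infty w^s\phi(w)\frac{dw}w.
\end{equation}
Take $\nu=\mu$ and $s=1,2,\dots$. The functions $H\mu$ and $\phi$ vanish for $w\ge1$ and have the same moments on $(0,1)$, so they agree almost everywhere. Also $\int D\,d\mu=0$. Hence $E_{p,r}[\mu]=\kappa e_0/2$.

Conversely, any minimiser has $H\nu=\phi$ almost everywhere. By \eqref{Hmellin} and \eqref{BR} its moments are the Raney numbers, so it equals $\mu$.

Finally, integrate \eqref{pointwise} against $d\mu(y)$. The term containing $f_y$ vanishes, and $\int V\,d\mu=\kappa\Be(\gamma,2r)R(\gamma)=\kappa/(2\gamma)$ by \eqref{BR}. This gives \eqref{EL}.
\end{proof}

For example, $p=2$ and $r=1$ give $h(x)=\sqrt{x/(x-4)}$, $\cK=-2\log|x-y|$ and $V(x)=x$. The minimum is then $3/2$, the known value for the Marchenko--Pastur law.

We record a consequence of \eqref{Hmellin}, \eqref{BR} and analytic continuation, which uses the bound $\rho(x)=O(x^{r/p-1})$:
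\begin{equation}\label{cmoments}
\int x^s\,d\mu(x)=R(s),\qquad \Re s>-r/p.
\end{equation}

\section{The integral equation for $(p,r)=(\theta+1,m+\alpha)$}\label{s3}
\subsection{Wiener--Hopf method}\label{s31}
Write $r=m+\alpha$, where $m\ge0$ is an integer and $0<\alpha\le1$. For $0<t\le1$ let
\[
\ell_t(\xi)={\rm PV}\int_0^\xi\frac{\tau^{t-1}}{1-\tau}\,d\tau,
\]
so that $\ell_1(\xi)=-\log|1-\xi|$ and $\ell_t-\ell_1$ is smooth on $(0,\infty)$. Define
\begin{gather}
\cN(x,y)=\ell_1(x/y)+\ell_\alpha\big((x/y)^{1/\theta}\big),\qquad U^\nu(x)=\int\cN(x,y)\,d\nu(y),\label{N}\\
Q(x)=\sum_{j=0}^m\frac{(-1)^j}{j!}\,\frac r{r-j}\,\frac{\Gamma(s_j)}{\Gamma(s_j+1-j)}\,x^{s_j},\qquad s_j=\frac{r-j}\theta.\label{Q}
\end{gather}
The leading term of $Q$ is $x^\gamma/\gamma$. The force derived from $\cN$ is elementary:
\begin{equation}\label{force}
-x\frac{\partial}{\partial x}\cN(x,y)=\frac1{1-y/x}+\frac1\theta\,\frac{(y/x)^{(1-\alpha)/\theta}}{1-(y/x)^{1/\theta}}.
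\end{equation}
For $\alpha=1/q$, \eqref{force} and \eqref{Q} are the kernel and the potential of the integral equation in \cite[\S4.1]{FLZ}. (The parameter called $\theta$ there is our $q\theta$.)

\begin{theorem}\label{T2}
Let $p>1$ and $0<r\le p$.

{\rm(i)} For all $x>0$ we have $U^\mu(x)+Q(x)=W(x)$, where
\[
W(x)=0\quad(x\le L),\qquad W(x)=\int_L^x\big(b_+(z)^r-b_-(z)^r\big)\frac{dz}z>0\quad(x>L).
\]

{\rm(ii)} Let $\nu$ be a probability measure on $(0,\infty)$ with bounded support and $\int|\log x|\,d\nu<\infty$. Suppose that for some constant $C$ we have $U^\nu+Q\le C$ $\nu$-almost everywhere, and $U^\nu+Q\ge C$ Lebesgue-almost everywhere on $(0,\infty)$. Then $\nu=\mu$.

{\rm(iii)} If $2r\in\mathbb Z$, then $\mu$ is the unique probability measure on $[0,\infty)$ minimising \eqref{energy} with potential $Q$ and kernel \eqref{S1} {\rm(}for $\alpha=1${\rm)} or \eqref{S2} {\rm(}for $\alpha=1/2${\rm)}.
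\end{theorem}

\begin{proof}[Proof of {\rm(i)}]
We use ${\rm PV}\int_0^\infty\tau^{t-1}(1-\tau)^{-1}d\tau=\pi\cot\pi t$ for $0<t<1$. For $0<\xi<1$ it gives
\begin{equation}\label{series}
\ell_t(\xi)=\sum_{n\ge0}\frac{\xi^{n+t}}{n+t},\qquad
\ell_t(1/\xi)=\begin{cases}\displaystyle\pi\cot\pi t+\sum_{n\ge0}\frac{\xi^{n+1-t}}{n+1-t},&t<1,\\[4mm]\displaystyle\log\xi+\sum_{n\ge1}\frac{\xi^n}n,&t=1.\end{cases}
\end{equation}
Integrating term by term and using the partial fraction expansion of the cotangent, we find the absolutely convergent integral
\[
\int_0^\infty\xi^{-s}\ell_t(\xi)\frac{d\xi}\xi=\frac\pi s\cot\pi(t-s),\qquad 0<\Re s<t.
\]
Fix $c_1$ with $0<c_1<\min(\alpha/\theta,r/p)$. By \eqref{cmoments} and Fubini's theorem, for $\Re s=c_1$,
\begin{align*}
\int_0^\infty x^{-s}U^\mu(x)\frac{dx}x&=\frac\pi s\big(\cot\pi(r-\theta s)-\cot\pi s\big)R(-s)\\
&=-\frac\pi s\,\frac{\sin\pi(r-ps)}{\sin\pi s\,\sin\pi(r-\theta s)}\,\frac{r\,\Gamma(r-ps)}{\Gamma(1-s)\Gamma(r+1-\theta s)}.
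\end{align*}
Three applications of the reflection formula turn this into
\[
F(s):=\frac rs\,\frac{\Gamma(s)\Gamma(\theta s-r)}{\Gamma(ps-r+1)}.
\]

On the other hand, $W(x)=\int_1^\infty rb^{r-1}\log^+\!\big(x/\zeta(b)\big)\,db$. So for $\Re s=c_2>\gamma$,
\[
\int_0^\infty x^{-s}W(x)\frac{dx}x=\frac r{s^2}\int_1^\infty b^{r-1-ps}(b-1)^s\,db=\frac r{s^2}\,\Be(s+1,\theta s-r)=F(s).
\]
Thus $U^\mu$ and $W$ have the same Mellin transform, on two different lines.

The function $W$ is continuous. So is $U^\mu$, because $x^{-c_1}U^\mu(x)$ is the multiplicative convolution of an integrable function with the bounded function $y^{1-c_1}\rho(y)$. By Stirling's formula, $F(s)=O(|\operatorname{Im}s|^{-5/2})$ uniformly for $c_1\le\Re s\le c_2$. Mellin inversion therefore applies on both lines, and $W(x)-U^\mu(x)$ is the sum of the residues of $x^sF(s)$ between them. The only possible poles there are $s_0,\dots,s_m$, and the residues are the terms of \eqref{Q}.
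\end{proof}

\subsection{Uniqueness and the symmetric cases}\label{s32}
Put $\xi=\min(x,y)/\max(x,y)$. By \eqref{series},
\begin{gather}
\tfrac12\big(\cN(x,y)+\cN(y,x)\big)=\cS(x,y)+\tfrac a2\log xy+{\rm const},\label{sym}\\
\cS(x,y)=-a\log\max(x,y)+\sum_n a_n\xi^{\lambda_n},\label{S}
\end{gather}
where all $a_n$ and $\lambda_n$ are positive. Here $a=1$ if $\alpha<1$, and $a=p/\theta$ if $\alpha=1$. The series in \eqref{S} is an integrable function of $\log(x/y)$.

\begin{lemma}\label{L2}
Let $\nu_1\ne\nu_2$ be probability measures on $(0,\infty)$ with $\int\log^+x\,d\nu_i<\infty$, and suppose that $\cS$ is integrable against each $\nu_i\otimes\nu_j$. Then $\tau=\nu_1-\nu_2$ satisfies $\iint\cS\,d\tau\,d\tau>0$.
\end{lemma}

\begin{proof}
The negative part of $-\log\max(x,y)$ is integrable and the other terms of \eqref{S} are positive. So \eqref{S} may be integrated term by term against each $\nu_i\otimes\nu_j$. Now
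\begin{gather*}
-\log\max(x,y)=\int_0^\infty\big(\one_{x<w}\one_{y<w}-\one_{w>1}\big)\frac{dw}w,\\
\xi^\lambda=2\lambda\int_0^\infty(x/w)^\lambda\one_{x<w}\,(y/w)^\lambda\one_{y<w}\frac{dw}w.
\end{gather*}
Against $\tau\otimes\tau$, the first gives $\int_0^\infty\tau((0,w))^2\,dw/w>0$, and the second gives the integral of a square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(ii)}]
By \eqref{series}, $\cN(x,y)$ is the sum of a non-negative integrable function of $\log(x/y)$ and a term that is $O(1+|\log x|+|\log y|)$. In the variable $\log x$ the density of $\mu$ is bounded. Hence $\cN$ is integrable against $\mu\otimes\mu$, $\mu\otimes\nu$ and $\nu\otimes\mu$. The upper bound on $U^\nu+Q$ makes it integrable against $\nu\otimes\nu$ as well.

Put $\tau=\nu-\mu$. Since $\mu$ is absolutely continuous, the hypotheses give $\int(U^\nu+Q)\,d\tau\le0$. Part (i) gives $\int(U^\mu+Q)\,d\tau=\int W\,d\nu\ge0$. Subtracting and using \eqref{sym},
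\[
\iint\cS\,d\tau\,d\tau=\iint\cN\,d\tau\,d\tau\le0.
\]
By Lemma \ref{L2}, $\nu=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(iii)}]
We have $\ell_{1/2}(\xi)=\log|(1+\sqrt\xi)/(1-\sqrt\xi)|$. So for $\alpha=1$ and $\alpha=1/2$ the kernel $\cS$ is \eqref{S1} and \eqref{S2} respectively, and $\cN(x,y)=\cS(x,y)+a\log y$. By (i),
\begin{equation}\label{ELS}
\int\cS(x,y)\,d\mu(y)+Q(x)={\rm const}+W(x).
\end{equation}
Let $\nu$ have finite energy. Then $\nu$ has no atom at $0$. Since $Q(x)\sim x^\gamma/\gamma$, the function $\cS(x,y)+\frac12(Q(x)+Q(y))$ is bounded below. It follows that $\int x^\gamma d\nu<\infty$ and that $\cS$ is integrable against $\nu\otimes\nu$. It is integrable against $\nu\otimes\mu$ too, by the bounded density used above and the inequality $|\log\max(x,y)|\le\log^+x+|\log y|$.

With $\tau=\nu-\mu$, \eqref{ELS} shows that the energy of $\nu$ exceeds that of $\mu$ by
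\[
\int W\,d\nu+\frac12\iint\cS\,d\tau\,d\tau.
\]
By Lemma \ref{L2} this is positive unless $\nu=\mu$.
\end{proof}

\subsection{The case $\alpha=1/q$ with $q\ge3$}\label{s33}
Let $\omega=e^{2\pi i/q}$. In our notation, the functional proposed in \cite[eq.~(3.2) and \S4.1]{FLZ} is \eqref{energy} with potential $Q$ and kernel
\[
K_q(x,y)=-\log|x-y|-\Re\sum_{j=0}^{q-1}\omega^j\log\big(x^{1/(q\theta)}-\omega^jy^{1/(q\theta)}\big).
\]
For $j\ne0$ we take any continuous branch of the logarithm; the choice only affects an additive constant.

\begin{proposition}\label{P1}
Let $r=m+1/q\le p$ with $q\ge3$. Then $\mu$ does not minimise this functional, even among densities on $[0,L]$.
\end{proposition}

\begin{proof}
The identity $\sum_j\omega^j/(u-\omega^jv)=qv^{q-1}/(u^q-v^q)$ shows that $-x\,\partial_xK_q$ equals \eqref{force}. The difference $K_q-\cN$ is smooth across the diagonal, so it depends on $y$ alone. By homogeneity, $K_q=\cN-\log y+{\rm const}$. Therefore
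\[
K_q(x,y)-K_q(y,x)=A\big((x/y)^{1/\theta}\big),\qquad A(\xi)=\ell_\alpha(\xi)-\ell_\alpha(1/\xi).
\]
The function $A$ is smooth and bounded. It is strictly increasing, because $\alpha<1/2$ gives
\[
\xi A'(\xi)=\frac{\xi^\alpha-\xi^{1-\alpha}}{1-\xi}>0.
\]
By Theorem \ref{T2}(i), the first variation of the functional at $\mu$ is, for $0<x<L$,
\[
Q(x)+\frac12\int\big(K_q(x,y)+K_q(y,x)\big)d\mu(y)={\rm const}-\frac12\int A\big((x/y)^{1/\theta}\big)\,d\mu(y).
\]
This is strictly decreasing in $x$. Choose a continuous $\chi\not\equiv0$ with compact support in $(0,L)$ and integral zero, such that $\chi\le0$ on $(0,L/2)$ and $\chi\ge0$ on $(L/2,L)$. For small $\epsilon>0$, the function $\rho+\epsilon\chi$ is a probability density, and it has lower energy than $\rho$.
\end{proof}

\section{The condition $2r\in\mathbb Z$ and a variant}\label{s4}
\subsection{Logarithmic kernels}\label{s41}
Call a kernel \emph{homogeneous} if
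\begin{equation}\label{hom}
K(x,y)=-a\log\max(x,y)+k\big(\log\tfrac xy\big)
\end{equation}
with $a\in\mathbb R$ and $k\in L^1(\mathbb R)$ real and even. Both $\cK$ and $\cS$ are of this form. Call $K$ \emph{logarithmic} if, in addition, $K(x,y)+\beta\log|x-y|$ extends from $x\ne y$ to a $C^\infty$ function on $(0,\infty)^2$ for some $\beta\ne0$. A \emph{power potential} is a sum
\[
\cV(x)=\sum_l v_lx^{\gamma_l},\qquad 0<\gamma_1<\gamma_2<\cdots,
\]
with real coefficients, which is finite or converges absolutely for all $x>0$.

We say that $(K,\cV)$ is \emph{stationary} if $\int K(x,y)\,d\mu(y)+\cV(x)$ is constant on $(0,L)$. Perturbing $\rho$ as in the last proof shows that this is necessary for $\mu$ to minimise \eqref{energy}.

\begin{theorem}\label{T3}
Let $p>1$ and $0<r\le p$.

{\rm(i)} For a given power potential $\cV$, there is at most one homogeneous kernel $K$ such that $(K,\cV)$ is stationary.

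{\rm(ii)} A stationary pair consisting of a logarithmic kernel and a power potential exists if and only if $2r\in\mathbb Z$.
\end{theorem}

\begin{proof}
(i) Let $X$ and $Y$ be independent with law $\mu$, and put $Z=\log(X/Y)$. Then $Z$ is symmetric, has finite variance, and has characteristic function $|R(iz)|^2$ by \eqref{cmoments}. This function has no real zeros. Stirling's formula gives, with a constant $c_0>0$,
\begin{equation}\label{Rasy}
R(iz)R(-iz)\sim c_0z^{-3},\qquad |z|\to\infty,\quad|\arg z|\le\pi/4.
\end{equation}

For $u>0$ the point $Xe^{-u}$ lies in $(0,L)$. So stationarity gives
\[
\mathbb E\,K(Xe^{-u},Y)={\rm const}-\sum_lv_lR(\gamma_l)e^{-\gamma_lu}.
\]
Insert \eqref{hom} and use $\max(s,t)=\frac12(s+t+|s-t|)$. We obtain
\begin{equation}\label{even}
\mathbb E\,k(Z-u)-\frac a2\big(\mathbb E|Z-u|-|u|\big)={\rm const}-\sum_lv_lR(\gamma_l)e^{-\gamma_l|u|}.
\end{equation}
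Both sides are even in $u$, so \eqref{even} holds for all $u\ne0$.

The function $\mathbb E|Z-u|-|u|=2\,\mathbb E(Z-|u|)_+$ is integrable, with Fourier transform $2(1-|R(iz)|^2)/z^2$. Hence the constant in \eqref{even} is zero. Put $d_l=2v_l\gamma_lR(\gamma_l)$. Since $0<R(\gamma_l)\le L^{\gamma_l}$, we have
\begin{equation}\label{dl}
\sum_l|d_l|e^{T\gamma_l}<\infty\qquad\text{for every }T>0.
\end{equation}
With $\hat k(z)=\int k(u)e^{izu}du$, the Fourier transform of \eqref{even} is
\[
\Big(\hat k(z)+\frac a{z^2}\Big)|R(iz)|^2=\frac a{z^2}-\sum_l\frac{d_l}{z^2+\gamma_l^2}.
\]
Multiply by $z^2$ and let $z\to\infty$. By \eqref{Rasy}, $a=\sum_ld_l$. Consequently
\begin{equation}\label{symbol}
\hat k(z)+\frac a{z^2}=\frac{P(z)}{R(iz)R(-iz)},\qquad P(z)=\frac1{z^2}\sum_l\frac{d_l\gamma_l^2}{z^2+\gamma_l^2}.
\end{equation}
So $\cV$ determines $a$ and $k$.

(ii) If $2r\in\mathbb Z$, the kernel $\cS$ is logarithmic with $\beta=2$, and $(\cS,Q)$ is stationary by \eqref{ELS}. Conversely, let $(K,\cV)$ be stationary with $K$ logarithmic. We compute the asymptotic expansion of $\log(z^3|R(iz)|^2)$ in two ways.

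By \eqref{symbol}, $\hat k$ is meromorphic near the real axis. It is bounded on that axis, so it is analytic there. For large $z$ in the sector of \eqref{Rasy} we have $P(z)=O(|z|^{-4})$, so $\hat k(z)=O(1/|z|)$. Cauchy's estimates then give $\hat k^{(j)}(z)=O(|z|^{-1-j})$ on the real line. Hence $u^jk(u)$ has $j-1$ bounded derivatives for every $j\ge1$, and so all derivatives of $k$ decay rapidly at infinity.

Since $K$ is logarithmic, $k(u)-\frac a2|u|+\beta\log|u|$ is smooth on $\mathbb R$. By what was just shown, its derivatives of order at least two are integrable. Away from $z=0$, the Fourier transforms of $|u|$ and $\log|u|$ are $-2/z^2$ and $-\pi/|z|$. Therefore
\[
\hat k(z)+\frac a{z^2}=\frac{\beta\pi}z+O(z^{-N})\qquad(z\to+\infty)
\]
for every $N$. Comparing with \eqref{symbol}, we get the asymptotic expansion
\[
\beta\pi z^3|R(iz)|^2\sim\sum_{j\ge0}(-1)^j\Big(\sum_ld_l\gamma_l^{2j+2}\Big)z^{-2j}.
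\]
Write $z^3|R(iz)|^2/c_0\sim1+\sum_{j\ge1}A_jz^{-2j}$, and let $\sum_{j\ge1}\Lambda_jz^{-2j}$ be the expansion of its logarithm.

Fix $T>2\pi\theta$. From $\gamma_l^{2j}\le(2j)!\,T^{-2j}e^{T\gamma_l}$ and \eqref{dl} we have $|A_j|\le C(2j)!\,T^{-2j}$. Put $t_j=|\Lambda_j|T^{2j}/(2j)!$. The recurrence $j\Lambda_j=jA_j-\sum_{i=1}^{j-1}i\Lambda_iA_{j-i}$ gives
\[
t_j\le C+C\sum_{i=1}^{j-1}\binom{2j}{2i}^{-1}t_i\le C+\frac C{2j}\max_{i<j}t_i.
\]
So the sequence $t_j$ is bounded.

On the other hand, let $B_n$ be the Bernoulli polynomials. For fixed real $t$, Stirling's series \cite[\S5.11]{DLMF} gives, as $y\to+\infty$,
\[
\log|\Gamma(t+iy)|^2\sim(2t-1)\log y-\pi y+\log2\pi+\sum_{j\ge1}\frac{(-1)^{j+1}B_{2j+1}(t)}{j(2j+1)\,y^{2j}}.
\]
Also \cite[\S24.11]{DLMF}, as $j\to\infty$,
\[
(-1)^{j+1}B_{2j+1}(t)=\frac{2\,(2j+1)!}{(2\pi)^{2j+1}}\big(\sin2\pi t+o(1)\big).
\]
Since $B_{2j+1}(1)=0$ for $j\ge1$, and $p>\theta$, it follows that
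\[
\Lambda_j=\frac{(-1)^{j+1}}{j(2j+1)}\bigg(\frac{B_{2j+1}(r)}{p^{2j}}-\frac{B_{2j+1}(r+1)}{\theta^{2j}}\bigg)=-\frac{(2j)!}{\pi j\,(2\pi\theta)^{2j}}\big(\sin2\pi r+o(1)\big).
\]
As $T>2\pi\theta$, boundedness of $t_j$ forces $\sin2\pi r=0$.
\end{proof}

By part (i) and \eqref{EL}, $\cK$ is the only homogeneous kernel that goes with the potential $V$. For $r=1$ and $r=1/2$ one checks that $V=x^\gamma/\gamma=Q$. Comparison with \eqref{ELS} then shows that $\cK$ equals \eqref{S1} and \eqref{S2} respectively, as stated in the Introduction. For general $r$, \eqref{symbol} and \eqref{BR} give the Wiener--Hopf factorisation behind Theorem \ref{T1}:
\[
\hat g(z)+\frac1{z^2}=\Be(iz,\,r+i\theta z)\,\Be(-iz,\,r-i\theta z).
\]

\subsection{Densities with binomial moments}\label{s42}
M{\l}otkowski and Penson \cite{MP} proved that for $p>1$ and $0<r\le p$ there is a probability measure $\mu^{\rm J}_{p,r}$ on $[0,L]$ with moments
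\begin{equation}\label{binom}
\binom{pn+r-1}{n}=\frac{\Gamma(pn+r)}{\Gamma(n+1)\Gamma(\theta n+r)}.
\end{equation}
(Their second parameter is our $r-1$.) For $r=1$ it is, after scaling, the limiting density of the Jacobi Muttalib--Borodin ensemble \cite{FW}. The values $r=1/q$ were considered in \cite[\S4.2]{FLZ}. The kernel $\cK$ covers the whole range.

\begin{theorem}\label{T4}
Let $p>1$ and $0<r\le p$. Among probability measures $\nu$ on $[0,L]$, the energy $\frac12\iint\cK\,d\nu\,d\nu$ has the unique minimiser $\mu^{\rm J}_{p,r}$. The minimum is $\frac\kappa2(\psi(1)-\psi(r))$.
\end{theorem}

\begin{proof}
Repeat the proof of Theorem \ref{T1} with $\phi=\one_{(0,1)}$ and $x,y\in(0,L]$. The right-hand side of \eqref{Ib} becomes $\log(x/(\epsilon L))+J+o(1)$, and that of \eqref{Ic} becomes $-\log\epsilon$. The negative part of $f_xf_y$ has integral at most $2J$. So for $\nu$ without an atom at $0$,
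\[
\frac1\kappa\iint\cK\,d\nu\,d\nu=\psi(1)-\psi(r)+\int_0^1\big(H\nu(w)-1\big)^2\frac{dw}w,
\]
while an atom at $0$ gives infinite energy.

The product of \eqref{binom} and $\Be(n,\theta n+r)$ is $1/n$. By \eqref{Hmellin}, therefore, $H\nu=1$ almost everywhere on $(0,1)$ if and only if $\nu$ has the moments \eqref{binom} for $n\ge1$.

It remains to see that $\mu^{\rm J}_{p,r}$ has no atom at $0$. Since $H\mu^{\rm J}_{p,r}=1$ almost everywhere on $(0,1)$, \eqref{Hmellin} gives
\[
\int x^s\,d\mu^{\rm J}_{p,r}(x)=\frac1{s\,\Be(s,\theta s+r)},\qquad s>0,
\]
and this tends to $1$ as $s\to0$.
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
Let $\mathbb P_N$ be the probability measure on $(0,\infty)^N$ with density
\begin{equation}\label{gas}
\frac1{Z_N}\prod_{i=1}^Ne^{-NV(x_i)}\prod_{1\le i<j\le N}e^{-\cK(x_i,x_j)}.
\end{equation}
For $r=1$ this is the Laguerre Muttalib--Borodin ensemble. The argument below is the usual large deviation upper bound \cite{BG,Bu}, and Theorem \ref{T1} identifies the limit.

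\begin{propA}
Let $p>1$ and $0<r\le p$. Under \eqref{gas}, the empirical measure $\nu_N=\frac1N\sum_i\delta_{x_i}$ converges weakly to $\mu_{p,r}$ almost surely.
\end{propA}

\begin{proof}
The exponent in \eqref{gas} is $-\sum_{i<j}\Phi(x_i,x_j)-\sum_iV(x_i)$. Put $E_0=E_{p,r}[\mu]$. Since $\int|\log\rho|\,d\mu<\infty$, Jensen's inequality with respect to $\mu^{\otimes N}$ gives $\log Z_N\ge-N^2E_0-O(N)$.

Set $\Phi=+\infty$ when either argument is $\infty$. Then $\Phi$ is a continuous map from $[0,\infty]^2$ to $(-\infty,\infty]$. The truncated energies
\[
E^M[\nu]=\frac12\iint\min(\Phi,M)\,d\nu\,d\nu
\]
are therefore continuous on the compact space of probability measures on $[0,\infty]$, and they increase to $E_{p,r}$ as $M\to\infty$.

Let $\mathcal C$ be a closed set of such measures that does not contain $\mu$. By Theorem \ref{T1}, the increasing open sets $\{E^M>E_0\}$ cover $\mathcal C$. By compactness there are $M$ and $\epsilon>0$ with $E^M\ge E_0+\epsilon$ on $\mathcal C$. Now
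\[
\sum_{i<j}\Phi(x_i,x_j)\ge N^2E^M[\nu_N]-\frac{NM}2,\qquad\int_0^\infty e^{-V(x)}\,dx<\infty.
\]
Hence $\mathbb P_N(\nu_N\in\mathcal C)\le e^{-\epsilon N^2+O(N)}$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\end{document}
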